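\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}

\title{The largest subsets of $\bZ_p$ that are not $d$-fold sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_d(p)$ be the largest $t$ such that deleting any $t$ or fewer elements from $\bZ_p$ leaves a $d$-fold sumset $dA=A+\dots+A$. Balogh, Liu and Sharifzadeh conjectured that the exponent of $p$ in $f_d(p)$ tends to zero as $d$ grows. We prove this decay and find its rate up to a factor $O(\log\log d)$: for $d\ge4$ and every large prime $p$,
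$$p^{c/\log d}\le f_d(p)\le p^{50\log\log d/\log d},$$
where $c>0$ is absolute. The best earlier exponents known to us are $1/d$ from below and no less than $1/2$ from above.

The upper bound holds in all finite abelian groups. It follows from a general theorem on iterated sumsets: every finite set $A$ has a subset $A'$ of size $O_d(|dA|^{O(\log(1/\de)/\log d)})$ such that $dA'$ contains a translate of $\lfloor(1-\de)d\rfloor A$. We show in the appendix that this exponent has the right order. The lower bound comes from a convex set of dimension about $\log p/\log d$ whose lattice points project onto the complement of a prescribed set.
\end{abstract}

\section{Introduction}\label{sec-intro}
Which subsets of an abelian group are sumsets? Sets that contain nearly every element always are, and it is a basic problem to decide how many elements may be missing before this fails. For two summands the problem was raised by Green~\cite{Green}, and it has led to a substantial body of work on independent sets in random Cayley sum graphs~\cite{Alon,AP}. Balogh, Liu and Sharifzadeh~\cite{BLS} considered an arbitrary number of summands, as an application of the small-certificate idea behind their work on counting progression-free sets. In this paper we treat the case of many summands.

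Section~\ref{sec-1-1} contains our main result (Theorem~\ref{thm-main}) and stronger forms of its two halves. In Section~\ref{sec-1-2} we state the tool behind the upper bound (Theorem~\ref{thm-sparse}), which says that most of the growth of an iterated sumset is already produced by a small subset.

\subsection{Complements of $d$-fold sumsets}\label{sec-1-1}
A subset of an abelian group $G$ is a \emph{$d$-fold sumset} if it equals $dA=\{a_1+\dots+a_d: a_i\in A\}$ for some $A\subseteq G$. For a prime $p$, let $f_d(p)$ be the largest integer $t\le p$ such that $\bZ_p\setminus F$ is a $d$-fold sumset whenever $|F|\le t$.

Green and Gowers (see~\cite{Green}) proved that $f_2(p)\le p^{2/3+o(1)}$. Alon~\cite{Alon} sharpened this bound by a logarithmic factor and proved that $f_2(p)\ge p^{1/2-o(1)}$. Alon and Pham~\cite{AP} later lowered the upper exponent to $3/5$. For general $d$, it was shown in~\cite{BLS} that
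$$f_d(p)\le p^{\frac{d}{2d-1}+o(1)},$$
and the following conjecture was put forward there.

\begin{conj}[Balogh--Liu--Sharifzadeh]\label{conj-BLS}
One has $f_d(p)=p^{c_d+o(1)}$ with exponents $c_d$ that tend to $0$ as $d\to\infty$.
\end{conj}

The problem has recently been studied through random Cayley sum hypergraphs by Chae and Lee~\cite{CL}, and Abiad, Van de Berg and Mattheus~\cite{AVM} extended Alon's sufficient condition for being a sumset to $d>2$. We are not aware of any earlier upper bound with exponent below $1/2$, or of any lower bound with exponent above $1/d$.

Both values are natural limits of the usual arguments. The upper bound in~\cite{BLS} requires a set $T$ that meets $dA$ for every $A$ of size $|T|/2$. However, $T$ misses an interval of length about $p/|T|$, and such an interval contains $dA$ for an interval $A$ of length about $p/(d|T|)$. So this route needs $|T|=\Omega(\sqrt{p/d})$. For the lower bound, a generic element can be added to $A$ without creating a sum in $F$ as long as $|F|\cdot|(d-1)A|$ is much smaller than $p$. By Fact~\ref{fact-GMR} below, this fails for $|F|>p^{1/d}$ once $dA$ is dense.

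We show that the truth lies far from both limits.

\begin{theorem}\label{thm-main}
There is an absolute constant $c>0$ such that, for every $d\ge4$ and every sufficiently large prime $p$,
$$p^{c/\log d}\le f_d(p)\le p^{50\log\log d/\log d}.$$
\end{theorem}

Thus $\log f_d(p)/\log p$ is $(\log d)^{-1+o(1)}$ as $d\to\infty$, for all $p$ large in terms of $d$. This is the decay predicted by Conjecture~\ref{conj-BLS}. We do not prove that $\log f_d(p)/\log p$ converges for fixed $d$, and a factor $O(\log\log d)$ separates our two exponents. The constants are not optimized, so the theorem says nothing new for small $d$.

For the upper bound we prove more: a random set of this size meets every dense $d$-fold sumset, in any abelian group.

\begin{theorem}\label{thm-hit}
Fix $d\ge4$. Let $G$ be an abelian group of order $N$, and let $F$ be a uniformly random $t$-subset of $G$, where $t\ge N^{50\log\log d/\log d}$. With probability tending to $1$ as $N\to\infty$, the set $F$ meets every $d$-fold sumset of size at least $N/2$.
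\end{theorem}

The lower bound holds in all groups without small torsion.

\begin{theorem}\label{thm-holes}
There is an absolute constant $c>0$ such that the following holds for every $d\ge2$ and every $N$ that is large in terms of $d$. Let $G$ be an abelian group of order $N$, and suppose that no prime smaller than $\log N$ divides $N$. Then for every $F\subseteq G$ with $|F|\le N^{c/\log d}$ there is a set $A\subseteq G$ with $dA=G\setminus F$.
\end{theorem}

Sumsets with unexpected gaps have been built from high-dimensional geometry before, notably in Ruzsa's niveau set construction~\cite{Ruzsa}. The additional difficulty in Theorem~\ref{thm-holes} is that the gap is prescribed exactly. We must exclude each element of $F$ while keeping all of its neighbours.

\subsection{Small subsets with large iterated sumsets}\label{sec-1-2}
A convex body in $\bR^n$ contains a polytope with $(1/\de)^{O(n)}$ vertices that in turn contains a translate of the body scaled by $1-\de$. Our next result is an analogue for an arbitrary finite subset $A$ of an abelian group, in which $\log|dA|/\log d$ takes the place of the dimension.

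\begin{theorem}\label{thm-sparse}
For every $d\ge2$ there is a constant $C_d$ such that the following holds for all $0<\de\le1/2$. Every finite non-empty subset $A$ of an abelian group has a subset $A'$ with
$$|A'|\le C_d\,|dA|^{45\log(1/\de)/\log d}$$
such that $dA'$ contains a translate of $\lfloor(1-\de)d\rfloor A$.
\end{theorem}

No assumption is made on the size or the doubling of $A$. The exponent is optimal up to a constant factor for $1/d\le\de\le10^{-4}$; see Proposition~\ref{prop-sharp}.

Small subsets with large sumsets were used as certificates by Green~\cite{GreenClique} and in~\cite{BLS}, and were studied for two summands by Bollob\'as, Leader and Tiba~\cite{BLT}. In~\cite{GreenClique,BLS} the sumset of the certificate is compared with $|A|$, whereas we need to compare it with $|dA|$, which may be much larger. Random sampling from a set of small doubling, which we also use, is the basis of the method of Croot and Sisask~\cite{CS}.

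A set $A$ is a \emph{basis of order $h$} of $G$ if $hA=G$. Theorem~\ref{thm-sparse} shows that every basis of large order contains a thin basis of nearly the same order.

\begin{cor}\label{cor-basis}
Let $h\ge2$ and $0<\de\le1/2$. Every basis of order $h$ of a finite abelian group $G$ contains a basis of order $\lceil h/(1-\de)\rceil$ and size $O_h(|G|^{45\log(1/\de)/\log h})$.
\end{cor}

\noindent\textbf{Organization.} Section~\ref{sec-tool} outlines the arguments and collects the lemmas that they need. In Section~\ref{sec-main} we prove Theorem~\ref{thm-sparse}, Corollary~\ref{cor-basis} and Theorems~\ref{thm-hit} and~\ref{thm-holes}, and deduce Theorem~\ref{thm-main}. The appendix shows that Theorem~\ref{thm-sparse} is sharp.

\medskip

\noindent\textbf{Notation.} The symbol $\log$ denotes the binary logarithm and $\ln$ the natural one. For a positive integer $j$, the set $jA$ is always the $j$-fold sumset. If $i\le j$ and $A\ne\emptyset$, then $jA$ contains a translate of $iA$, and we use this without comment. A \emph{$q$-random subset} of a set keeps each element independently with probability $q$. We write $\|x\|$ for the Euclidean norm and $v_n$ for the volume of the unit ball in $\bR^n$. In asymptotic statements $d$ is fixed and $N\to\infty$, unless stated otherwise.

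\section{Preliminaries}\label{sec-tool}
We first describe the two arguments.

For the upper bound, we group the $d$ summands into blocks. By pigeonhole, the block length can be chosen so that shortening a block by a factor of about $1/\de$ shrinks the set of block sums only slightly. We reserve a small part of each block and let it vary freely. This gives each sum a widely spread family of representations, one of which survives in a small random set of block sums (Lemma~\ref{lem-random}). A union bound over the resulting certificates proves Theorem~\ref{thm-hit}.

For the lower bound, we lift $G$ to $\bZ^n$ by a random homomorphism, so that the lifts of $F$ are far apart (Lemma~\ref{lem-lattice}). We pass a hyperplane through each lift of $F$, and these hyperplanes bound a convex set $V$. Convexity keeps $F$ out of the sumset. An element close to $F$ has many lifts, each close to a different hyperplane, and we show that one of them lies inside $V$. Lemma~\ref{lem-round} then splits this lift into $d$ admissible summands.

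\subsection{Sumset estimates}
We need one published inequality, due to Gyarmati, Matolcsi and Ruzsa~\cite{GMR}. Its case of equal summands states that $|kA|^{k-1}\le|(k-1)A|^k$ for all $k\ge2$, and iterating gives the following.

\begin{fact}\label{fact-GMR}
If $A$ is a finite non-empty subset of an abelian group and $1\le h\le d$, then $|hA|\ge|dA|^{h/d}$.
\end{fact}

The next lemma finds an element that is likely to be a sum of elements drawn from small random subsets of $B$. Leaving the number of summands slightly flexible makes the second moment easy to control.

\begin{lemma}\label{lem-random}
Let $B$ be a finite subset of an abelian group, let $1<s\le|B|$, and put $q=s/|B|$. Suppose that $m>I\ge1$ are integers with $|mB|\le s^I$. Then there are an integer $k$ with $m-I\le k\le m$ and an element $z$ such that
$$\bP(z\in B_1+\dots+B_k)\ge2^{-k},$$
where $B_1,\dots,B_k$ are independent $q$-random subsets of $B$.
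\end{lemma}
\begin{proof}
Let $r_i$ be the largest number of tuples in $B^i$ that have the same sum, with $r_0=1$. Choose $k\in\{0,\dots,m\}$ to maximize $q^kr_k$. Since $r_k\le|B|^k$ and $r_m\ge|B|^m/|mB|$, we have
$$s^k\ge q^kr_k\ge q^mr_m\ge s^m/|mB|\ge s^{m-I}.$$
Hence $k\ge m-I$.

Let $z$ be the sum of $r_k$ tuples in $B^k$, and let $Z$ count how many of these tuples lie in $B_1\times\dots\times B_k$. Then $\bE Z=q^kr_k$. Fix one tuple with sum $z$ and a set $J\subseteq\{1,\dots,k\}$. At most $r_{|J|}$ tuples with sum $z$ differ from it in exactly the coordinates of $J$, because the sum of those coordinates is determined. By the choice of $k$,
$$\bE Z^2\le q^kr_k\sum_{J}q^{|J|}r_{|J|}\le2^k(q^kr_k)^2.$$
The Cauchy--Schwarz inequality now gives $\bP(Z>0)\ge(\bE Z)^2/\bE Z^2\ge2^{-k}$.
\end{proof}

\subsection{Lattices and rounding}\label{sec-lattice}
In this subsection $d\ge2$ is fixed, and $G$ and $N$ are as in Theorem~\ref{thm-holes}. Define $\eta$, $n$ and $R$ by
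\begin{equation}\label{eq-par}
\eta=10^{-4},\qquad n=\left\lfloor\frac{\ln N}{\ln(10d/\eta)}\right\rfloor,\qquad v_nR^n=Ne^{-\eta n}.
\end{equation}
We have $N^{1/n}\to10d/\eta$, and Stirling's formula gives $\sqrt n\,v_n^{1/n}\to\sqrt{2\pi e}=4.13\ldots$. So for large $N$,
\begin{equation}\label{eq-R}
d\sqrt n/\eta\le R\le3d\sqrt n/\eta.
\end{equation}
Placing a unit cube at each lattice point shows that, for $\rho\ge\sqrt m/2$,
\begin{equation}\label{eq-count}
v_m(\rho-\sqrt m/2)^m\le|\{x\in\bZ^m:\|x\|\le\rho\}|\le v_m(\rho+\sqrt m/2)^m.
\end{equation}

The following lemma is a variant of the classical fact that a lattice can be good for packing and for covering at once (Butler~\cite{Butler}). The device of completing an almost-covering with a few extra generators goes back to Rogers~\cite{Rogers}.

\begin{lemma}\label{lem-lattice}
Let $N$ be sufficiently large, and let $T\subseteq G$ satisfy $|T|\le2e^{\eta n/5}$. Then there is a homomorphism $\phi:\bZ^n\to G$ such that

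(i) distinct points of $\phi^{-1}(T)$ are at distance more than $R$;

(ii) for every $y\in G$, every closed ball of radius $(1+4\eta)R$ in $\bR^n$ meets $\phi^{-1}(y)$.
\end{lemma}
\begin{proof}
Choose $\xi_1,\dots,\xi_n\in G$ uniformly and independently, and put $\phi(x)=\sum_jx_j\xi_j$. By~\eqref{eq-R} we have $3R<\log N$. Hence every non-zero $x\in\bZ^n$ with $\|x\|\le3R$ has a coordinate coprime to $N$, and $\phi(x)$ is uniform on $G$. We show that each of (i) and (ii) holds with probability $1-o(1)$.

By~\eqref{eq-R} and~\eqref{eq-count}, at most $v_nR^n(1+\eta/2)^n\le Ne^{-\eta n/2}$ lattice points have norm at most $R$. The probability that a non-zero one is mapped into $T-T$ is at most $|T|^2e^{-\eta n/2}=o(1)$. This gives (i).

For (ii), put $k=\lceil\sqrt n\rceil$ and $m=n-k$. Regard $\bZ^m$ as the first $m$ coordinates of $\bZ^n$, and let
$$S=\{x\in\bZ^m:\|x\|\le(1+3\eta)R\}.$$
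Put $\rho=(1+5\eta/2)R$. The ball of radius $\rho$ in $\bR^n$ lies in the product of the ball of radius $\rho$ in $\bR^m$ with $[-\rho,\rho]^k$. So~\eqref{eq-R} and~\eqref{eq-count} give
$$|S|\ge v_m\rho^m\ge\frac{v_n\rho^n}{(2\rho)^k}=Ne^{-\eta n}(1+5\eta/2)^ne^{-o(n)}\ge Ne^{\eta n}.$$
Let $r(y)=|S\cap\phi^{-1}(y)|$. Two distinct points of $S$ have the same image with probability $1/N$, so
$$\bE\sum_{y\in G}\left(r(y)-\frac{|S|}{N}\right)^2=|S|-\frac{|S|}{N}\le|S|.$$
It follows that $U=G\setminus\phi(S)$ has expected size at most $N^2/|S|\le Ne^{-\eta n}$. By Markov's inequality, $|U|\le Ne^{-\eta n/2}$ with probability $1-o(1)$.

Condition on values of $\xi_1,\dots,\xi_m$ for which this holds. For a given $y$, the probability that $y-\xi_j\in U$ for all $m<j\le n$ is at most $e^{-\eta nk/2}$. This is $o(1/N)$, since $\ln N=O(n)$. So with probability $1-o(1)$, every element of $G$ has a preimage of norm at most $(1+3\eta)R+1$.

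Finally, given $y\in G$ and a point of $\bR^n$, choose $x_0\in\bZ^n$ within distance $\sqrt n/2$ of that point, and add to $x_0$ such a preimage of $y-\phi(x_0)$. As $1+\sqrt n/2\le\eta R$, we obtain (ii).
\end{proof}

We also need to split a lattice point into $d$ nearly equal parts on which a given linear form is almost constant.

\begin{lemma}\label{lem-round}
Let $L\ge1$, and let $n$ be sufficiently large in terms of $d$ and $L$. Let $x\in\bZ^n$, and let $w\in\bR^n$ satisfy $\|w\|\le L\sqrt n$ and $|w_j|\ge1/2$ for all $j$. Then there are $a_1,\dots,a_d\in\bZ^n$ with sum $x$ such that, for every $i$,
$$\|da_i-x\|\le2d\sqrt n\qquad\text{and}\qquad|\ip{da_i-x}{w}|\le4Ld.$$
\end{lemma}
\begin{proof}
Write $\lambda_i=\ip{a_i}{w}$ and $\Delta=\max_i\lambda_i-\min_i\lambda_i$. It suffices to find $a_1,\dots,a_d$ with sum $x$ such that $\Delta\le4L$ and $|a_{ij}-x_j/d|\le2$ for all $i,j$.

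We first fill in the coordinates one at a time. At coordinate $j$, split $x_j$ into $d$ integers, each equal to $\lfloor x_j/d\rfloor$ or $\lceil x_j/d\rceil$. Assign them so that the larger values of $a_{ij}w_j$ go to the indices $i$ with the smaller partial sums $\sum_{j'<j}a_{ij'}w_{j'}$. For any two indices, the difference of the partial sums and the difference of the new terms then have a non-positive product. By induction, $\Delta\le\max_j|w_j|\le L\sqrt n$ at the end.

Next we reduce $\Delta$. At least $3n/4$ coordinates $j$ satisfy $|w_j|\le2L$. While $\Delta>4L$, pick such a coordinate $j$ that has not been picked before. Subtract $\operatorname{sgn}(w_j)$ from the $j$-th entry of a vector $a_i$ with the largest $\lambda_i$, and add it to the $j$-th entry of one with the smallest. The sum of the $a_i$ is unchanged. The quantity
$$\Psi=\sum_{i=1}^d\big(\lambda_i-\ip{x}{w}/d\big)^2$$
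drops by $2|w_j|(\Delta-|w_j|)\ge\Delta/2$. Since $\Psi\le d\Delta^2$ before the step, $\sqrt\Psi$ drops by at least $1/(4\sqrt d)$. Initially $\sqrt\Psi\le L\sqrt{dn}$, so there are at most $4dL\sqrt n$ steps, and we never run out of coordinates. Each entry is changed at most once, so it stays within $2$ of $x_j/d$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}
We begin with the results behind the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm-sparse}]
Write $P=|dA|$. If $\log d<15\log(1/\de)$, the exponent in the theorem exceeds $1$ and we may take $A'=A$. Otherwise put
$$\ell=\lceil2/\de\rceil,\qquad I=\left\lfloor\frac12\left(\frac{\log d}{\log\ell}-1\right)\right\rfloor,\qquad s=P^{1/I}.$$
Then $4\le\ell\le\de^{-3}$, so $\log d/\log\ell\ge5$. It follows that $I\ge2$, that $d\ge\ell^{2I+1}$, and that
$$\frac1I\le\frac{5\log\ell}{\log d}\le\frac{15\log(1/\de)}{\log d}.$$
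It is therefore enough to find a suitable $A'$ of size $O_d(s^3)$.

The product of the ratios $|\ell^{i+1}A|/|\ell^iA|$ over $0\le i<I$ is at most $P$. So there is $j=\ell^i$, with $0\le i<I$, for which $B=jA$ satisfies
\begin{equation}\label{eq-scale}
|\ell B|\le s|B|.
\end{equation}
If $|B|\le s$, we may again take $A'=A$. So assume that $|B|>s$. In particular $P>1$ and $s>1$. Put $m=\lfloor d/(\ell j)\rfloor$. Since $\ell j\le\ell^I$, we have
\begin{equation}\label{eq-m}
m\ge\ell^{I+1}\ge\ell(I+1).
\end{equation}
Also $|mB|\le P=s^I$. Let $q$, $k$ and $z$ be given by Lemma~\ref{lem-random}, and set
$$W=k(\ell-1)B=k(\ell-1)jA.$$

Let $X_1,\dots,X_k$ be independent $q$-random subsets of $\ell B$. Fix $w\in W$ and write $w=w_1+\dots+w_k$ with $w_i\in(\ell-1)B$. As $w_i+B\subseteq\ell B$, the sets $(X_i-w_i)\cap B$ are independent $q$-random subsets of $B$. Hence
$$\bP(w+z\in X_1+\dots+X_k)\ge2^{-k}.$$
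Run this experiment $\nu=\lceil2^k\ln(4P)\rceil$ times independently, and let $X$ be the union of all $k\nu$ random sets. For each $w\in W$, the probability that $w+z\notin kX$ is at most $1/(4P)$. Since $|W|\le P$, we have $W+z\subseteq kX$ with probability at least $3/4$. By~\eqref{eq-scale}, $\bE|X|\le k\nu q|\ell B|\le k\nu s^2$. Markov's inequality then shows that some outcome satisfies
$$W+z\subseteq kX\qquad\text{and}\qquad|X|\le2k\nu s^2.$$

Write each element of $X$ as a sum of $\ell j$ elements of $A$, and let $A'$ consist of all the summands used. Since $k\ell j\le d$, we have $|A'|\le2d\nu s^2$. Moreover $\ln P\le Is\le s\log d$, so $\nu=O_d(s)$ and $|A'|=O_d(s^3)$.

The set $k\ell jA'$ contains $kX$, so $dA'$ contains a translate of $W$. Finally, $d<(m+1)\ell j$ and $k\ge m-I$, so~\eqref{eq-m} gives
$$\frac{k(\ell-1)j}{d}\ge\frac{m-I}{m+1}\cdot\frac{\ell-1}{\ell}\ge\left(1-\frac1\ell\right)^2\ge1-\de.$$
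Thus $W$ contains a translate of $\lfloor(1-\de)d\rfloor A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-basis}]
Let $A$ be the basis, and apply Theorem~\ref{thm-sparse} with $d=\lceil h/(1-\de)\rceil$. We have $h\le d\le2h$ and $\lfloor(1-\de)d\rfloor\ge h$. Hence $dA'$ contains a translate of $G$, and $A'$ has the stated size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hit}]
Put $\de=1/\log d$ and $\ga=\log\log d/\log d$. As $d\ge4$, we have $1/d\le\de\le1/2$ and $\de\le\ga$. Thus $h=\lfloor(1-\de)d\rfloor$ satisfies $h/d\ge1-2\ga$. Let $M=C_dN^{45\ga}$, and let $\mathcal C$ be the family of all sets $dA'$, with $A'\subseteq G$, such that
$$|A'|\le M\qquad\text{and}\qquad|dA'|\ge N^{1-2\ga}/2.$$
Then $|\mathcal C|\le N^M$.

Suppose that $|dA|\ge N/2$, and let $A'\subseteq A$ be given by Theorem~\ref{thm-sparse}. Then $|A'|\le M$, and Fact~\ref{fact-GMR} gives
$$|dA'|\ge|hA|\ge(N/2)^{h/d}\ge N^{1-2\ga}/2.$$
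So $dA$ contains a member of $\mathcal C$. The probability that $F$ misses some member of $\mathcal C$ is at most
$$N^M\left(1-\tfrac12N^{-2\ga}\right)^t\le\exp\left(C_dN^{45\ga}\ln N-\tfrac12N^{48\ga}\right)=o(1).\qedhere$$
\end{proof}

We now turn to the construction for the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm-holes}]
Let $\eta$, $n$ and $R$ be as in~\eqref{eq-par}. For a small enough absolute constant $c>0$ and all large $N$, we have $N^{c/\log d}\le e^{\eta n/5}$. So $|F|\le e^{\eta n/5}$. If $F$ is empty, take $A=G$. Otherwise pick $y_0\in G\setminus F$, and let $\phi$ be given by Lemma~\ref{lem-lattice} for $T=F\cup\{y_0\}$.

Write $\widetilde F=\phi^{-1}(F)$. Choose a point of $\phi^{-1}(y_0)$, and obtain $g\in\bR^n$ from it by adding $1/2$ to every coordinate. By Lemma~\ref{lem-lattice}(i) and~\eqref{eq-R},
\begin{equation}\label{eq-far}
\|b-g\|\ge R-\sqrt n/2\ge(1-\eta)R\qquad\text{for all }b\in\widetilde F.
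\end{equation}
Define
$$V=\{v\in\bR^n:\ip{v-b}{b-g}<0\text{ for all }b\in\widetilde F\},\qquad A=\{\phi(a):a\in\bZ^n,\ da\in V\}.$$
We claim that $dA=G\setminus F$.

The set $V$ is convex and disjoint from $\widetilde F$. If $da_1,\dots,da_d\in V$, then their average $a_1+\dots+a_d$ lies in $V$, and so its image is not in $F$. Hence $dA\cap F=\emptyset$.

Now fix $y\in G\setminus F$. We choose a lift $x$ of $y$, and then split it into $d$ summands.

\medskip
\noindent\emph{Choosing the lift.} Let $z\in\bZ^n$ be a shortest vector with $y-\phi(z)\in F$. Then $z\ne0$, so $\|z\|\ge1$, and Lemma~\ref{lem-lattice}(ii) gives $\|z\|\le(1+4\eta)R$. Put $u=z/\|z\|$. By Lemma~\ref{lem-lattice}(ii) again, there is $x\in\phi^{-1}(y)$ with
\begin{equation}\label{eq-lift}
\left\|x-g+\tfrac{R}{20}u\right\|\le(1+4\eta)R.
\end{equation}
In particular $\|x-g\|\le1.051R$. Let
$$b_0=x-z\in\widetilde F,\qquad w=b_0-g,\qquad\sigma=\|z\|+R/20.$$
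Then~\eqref{eq-lift} says that $\|w+\sigma u\|\le(1+4\eta)R$. Squaring this and applying~\eqref{eq-far} to $b_0$, we obtain
$$2\sigma\ip{w}{u}\le\big((1+4\eta)^2-(1-\eta)^2\big)R^2-\sigma^2\le11\eta R^2-\sigma^2\le-\sigma^2/2,$$
where the last step uses $\sigma^2/2\ge R^2/800$. So $\ip{w}{u}\le-\sigma/4\le-R/80$. As $\|z\|\ge1$, it follows that
\begin{equation}\label{eq-near}
\ip{x-b_0}{b_0-g}=\ip{z}{w}\le-R/80.
\end{equation}

Consider any other point $b\in\widetilde F$. Since $y-\phi(x-b)=\phi(b)\in F$, the choice of $z$ gives $\|x-b\|\ge\|z\|=\|x-b_0\|$. Also $\|b-b_0\|>R$ by Lemma~\ref{lem-lattice}(i). Therefore
\begin{equation}\label{eq-others}
\|x-b\|>R/2\qquad\text{for all }b\in\widetilde F\setminus\{b_0\}.
\end{equation}

\noindent\emph{Splitting the lift.} Every coordinate of $w$ lies in $\bZ+1/2$. Moreover, by~\eqref{eq-R},
$$\|w\|\le\|x-g\|+\|z\|\le3R\le L\sqrt n,\qquad\text{where }L=9d/\eta.$$
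So Lemma~\ref{lem-round} applies. Let $a_1,\dots,a_d$ be the vectors that it provides, and let $v=da_i$ for some $i$. We check that $v\in V$.

By~\eqref{eq-near},
$$\ip{v-b_0}{b_0-g}\le4Ld-R/80<0,$$
since $R\to\infty$ while $d$ and $L$ are fixed. For $b\in\widetilde F\setminus\{b_0\}$, we use $\|v-x\|\le2d\sqrt n\le R/100$ together with~\eqref{eq-far} and~\eqref{eq-others} to get
$$2\ip{v-b}{b-g}=\|v-g\|^2-\|v-b\|^2-\|b-g\|^2\le(1.07^2-0.49^2-0.99^2)R^2<0.$$
Thus $\phi(a_i)\in A$ for every $i$, and $y=\phi(a_1)+\dots+\phi(a_d)\in dA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The lower bound is Theorem~\ref{thm-holes} for $G=\bZ_p$, after decreasing $c$ to allow for rounding. For the upper bound, let $\beta=50\log\log d/\log d$. There is nothing to prove if $\beta\ge1$. Otherwise $t=\lceil p^\beta\rceil$ is at most $p/2$ for large $p$. Theorem~\ref{thm-hit} gives a $t$-set $F$ that meets every $d$-fold sumset of size at least $p/2$. Then $\bZ_p\setminus F$ is not a $d$-fold sumset, so $f_d(p)\le t-1\le p^\beta$.
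\end{proof}

\section{Appendix}
We show that the exponent in Theorem~\ref{thm-sparse} has the correct order in both $d$ and $\de$. The example is the standard one for approximation of convex bodies by polytopes.

\begin{prop}\label{prop-sharp}
Let $1/d\le\de\le10^{-4}$. There are finite sets $A\subseteq\bZ^n$, with $|dA|$ arbitrarily large, that have the following property. If $A'\subseteq A$ and $dA'$ contains a translate of $\lfloor(1-\de)d\rfloor A$, then
$$|A'|\ge\tfrac12|dA|^{\log(1/\de)/(12\log d)}.$$
\end{prop}
\begin{proof}
Let $n$ be large, put $\rho=\sqrt n/\de$, and let $A=\{x\in\bZ^n:\|x\|\le\rho\}$. By~\eqref{eq-count} and the bound $v_n\le(5/\sqrt n)^n$, we have
$$|dA|\le\big(5(d/\de+1)\big)^n\le d^{3n}.$$
Every point of norm at most $\rho-\sqrt n$ lies in a unit cube whose vertices belong to $A$. So $\conv A$ contains a ball of radius $(1-\de)\rho$.

Let $A'$ be as in the statement. Take convex hulls and divide by $d$. As $\lfloor(1-\de)d\rfloor\ge(1-2\de)d$, we see that $\conv A'$ contains a ball of radius $(1-3\de)\rho$. The centre of this ball has norm at most $3\de\rho$, since $A'\subseteq A$. Hence for every unit vector $u$ there is $a\in A'$ with $\ip{a}{u}\ge(1-6\de)\rho$, and then $\|u-a/\rho\|^2\le12\de$.

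Put $\tau=\sqrt{12\de}$. The balls of radius $2\tau$ about the points $a/\rho$, for $a\in A'$, cover the shell $\{x:1-\tau\le\|x\|\le1\}$. For large $n$ this shell has volume at least $v_n/2$. Therefore
$$|A'|\ge\tfrac12(48\de)^{-n/2}\ge\tfrac12\de^{-n/4}\ge\tfrac12|dA|^{\log(1/\de)/(12\log d)}.\qedhere$$
\end{proof}

The factor $\log\log d$ in Theorem~\ref{thm-main} arises from taking $\de=1/\log d$, so it cannot be removed by improving the exponent in Theorem~\ref{thm-sparse}. However, the proof of Theorem~\ref{thm-hit} uses only that $dA'$ is large, and not that it contains a translate of a sumset of $A$. The following statement, which we have not been able to prove, would close the gap and give $f_d(p)=p^{\Theta(1/\log d)}$.

\begin{conj}
There is an absolute constant $C$ such that, for every $d\ge2$, every finite non-empty subset $A$ of an abelian group has a subset $A'$ with
$$|A'|=O_d\big(|dA|^{C/\log d}\big)\qquad\text{and}\qquad|dA'|=\Omega_d\big(|dA|^{1-C/\log d}\big).$$
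\end{conj}

\end{document}
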